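\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\eps}{\varepsilon}
\newcommand{\sst}{\mathsf{sst}}
\newcommand{\RG}{R\Gamma}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
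\DeclareMathOperator{\ind}{ind}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Stable $G$-bundles on surfaces]{The existence of stable $G$-bundles on surfaces and the moduli of $G$-bundles over elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simple simply connected group. We show that every polarized smooth projective surface carries an unobstructed stable $G$-bundle with any prescribed $c_2\ge\tau(G)(p_g+1)$. The integer $\tau(G)$ is read off the moduli space of $G$-bundles over an elliptic curve. The construction works in characteristic zero or greater than three. Over $\bC$, the bound is exact on the plane for every $G$, and for $G\ne E_8$ it is optimal for each value of $p_g$ up to subtracting the Coxeter number.
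\end{abstract}
\maketitle

\section{Introduction}

\subsection{} A basic question about a polarized surface $(S,H)$ is which Chern classes are those of stable bundles. For rank two and trivial determinant, Taubes~\cite{Tau} and Gieseker~\cite{Gie} found that existence is guaranteed by a bound which ignores the polarization and involves only the geometric genus $p_g$. Gieseker's condition is $c_2\ge 4(\lfloor p_g/2\rfloor+1)$. In rank $r$, Artamkin~\cite{Art1} gave a bound of slope $r+1$ in $p_g$. On rational surfaces $c_2\ge r$ is enough~\cite{DLP,Art2}. Li--Qin~\cite{LQ} treat arbitrary $c_1$ with a bound depending on $H$; see also \cite{NT} for recent bounds on spin surfaces.

For a simple group $G$ much less is known. Balaji~\cite{Bal} obtained stable $G$-bundles with large $c_2$ by induction from a principal $\SL_2$. Balaji--Parameswaran~\cite{BP} studied existence with full holonomy and in positive characteristic. These results do not tell how large $c_2$ has to be.

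The answer turns out to come from elliptic curves. The moduli space of semistable $G$-bundles on an elliptic curve is a quotient of an abelian variety by the Weyl group~\cite{Las,Fra2}. For $G$ simply connected it is a weighted projective space~\cite{Loo}. When the curve varies, its coordinates are Jacobi forms of index $s_j$ and weight $-d_j$~\cite{Wir,FMW}. Put $\tau(G)=\max_j d_j/s_j$. Explicitly:
\[
\begin{array}{c|c|c|c|c|c|c|c|c}
G&A_r&B_3&B_r\ (r\ge4)&C_r\ (r\ge2)&D_r\ (r\ge 4)&G_2&F_4&E_6,E_7,E_8\\\hline
\tau(G)&r+1&4&r&2r&r&3&4&5
\end{array}
\]
For $E_8$ the coordinates are not holomorphic Jacobi forms, and we take the table as the definition. Roughly stated, our result is the following.

\begin{thm*}
On every surface, unobstructed stable $G$-bundles exist for all $c_2\ge\tau(G)(p_g+1)$. For $G\neq E_8$, no smaller slope in $p_g$ works on all surfaces.
\end{thm*}

\subsection{} Let us describe the two halves of the proof.

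To construct bundles, we attach to the trivial bundle a bubble of charge one at each of $c$ points $x_i$. This is the idea of Taubes and Donaldson~\cite{Tau,Don}; an algebraic form of it, by degeneration of the surface, is due to Gieseker~\cite{Gie}. To first order a bubble is a long root element $e_i\in\fg$. The obstruction to gluing is
\[\sum_i e_i\otimes\mathrm{ev}_{x_i}\in\fg\otimes H^0(S,\omega_S)^*.\]
A cluster of $p_g+1$ general points carrying suitable multiples of one element has no obstruction. This is the Cayley--Bacharach condition of the Serre construction.

We give an explicit gluing that works for every $G$ and controls the sections of all associated bundles at once. Stability and unobstructedness then become statements about the Lie algebra generated by the $e_i$. The number of long root elements needed to generate a simple Lie algebra was found by Cohen--Steinbach--Ushirobira--Wales~\cite{CSUW}, and it leads to the same integer $\tau(G)$.

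For the converse we use elliptic surfaces. A Jacobi form gives a section of a line bundle on the stack of $G$-bundles on the fibres. If $c_2$ is small, this line bundle is very negative along the section of the stack defined by a $G$-bundle $P$. Friedman--Morgan--Witten~\cite{FMW} use the weights $d_j$ in this way, and lower bounds of this shape were proposed in string theory~\cite{Raj,BM}. The difficulty is that negativity only forces the Jacobi form to vanish along $P$, and this does happen. We pass to its leading term in the normal direction. Unobstructedness makes the normal bundle almost nonnegative, and the order of vanishing is at most the Coxeter number.

\subsection{} The construction is uniform in $G$, apart from the input from \cite{CSUW}. Already for $\SL_r$ it lowers the slope from $r+1$ to the optimal value $r$.

Some questions remain open. For $E_8$ we only know that the optimal slope lies between $62/15$, given by the expected dimension, and $5$. We do not treat characteristics $2$ and $3$, and Theorem~\ref{T:optimal} says nothing about obstructed bundles.

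The restriction to simply connected groups cannot be avoided. On $\bP^1\times\bP^1$, a bundle of nontrivial topological type on the fibres of a ruling is unstable on each fibre. With $c_2$ fixed, it is therefore unstable for polarizations close to the fibre class.

\subsection{} We now fix notation and state the results precisely.

Let $\bk$ be algebraically closed, of characteristic $0$ or greater than $3$. Let $G$ be a simple simply connected group over $\bk$, with Lie algebra $\fg$, Coxeter number $h$ and dual Coxeter number $h^\vee$. Let $S$ be a connected smooth projective surface and $p_g=h^2(\cO_S)$.

For a $G$-bundle $P$ and a representation $V$, we write $V_P$ for the associated bundle and $\ad P=\fg_P$. The integer $c_2(P)$ is normalized by $\deg c_2(\ad P)=2h^\vee c_2(P)$. Stability always means slope stability.

We call $P$ \emph{unobstructed} if $H^2(S,\ad P)=0$. The moduli stack is then smooth at $P$, of dimension $2h^\vee c_2(P)-\chi(\cO_S)\dim G$. Over $\bC$, we say that $P$ has \emph{full holonomy} if $V_P$ is stable for every irreducible $V$ (compare \cite{BK}).

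Put $t(G)=\tau(G)+1$ in types $B_r$ ($r\ge4$), $F_4$ and $G_2$, and $t(G)=\tau(G)$ otherwise.

\begin{thm}\label{T:exist}
Let $H$ be an ample divisor on $S$ and let $c\ge\tau(G)(p_g+1)$ be an integer.
\begin{enumerate}
\item There is an unobstructed $H$-stable $G$-bundle $P$ on $S$ with $c_2(P)=c$.
\end{enumerate}
If $\bk=\bC$, then $P$ can be chosen stable for all polarizations at once, with the following further properties.
\begin{enumerate}\setcounter{enumi}{1}
\item If $c>\tau(G)(p_g+1)$ or $t(G)=\tau(G)$, then $P$ has full holonomy for all polarizations.
\item If $c\ge t(G)(p_g+1)$, then also $H^2(S,V_P)=0$ for every nontrivial irreducible $V$.
\end{enumerate}
\end{thm}

\begin{thm}\label{T:optimal}
Let $\bk=\bC$ and $G\ne E_8$. Let $S\to\bP^1$ be an elliptic surface with a section, whose singular fibres exist and are all irreducible nodal curves. There is an ample divisor $H$ such that every unobstructed $H$-semistable $G$-bundle $P$ on $S$ satisfies
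\[c_2(P)\ge\tau(G)(p_g+1)-h.\]
\end{thm}

A general Weierstrass equation gives such a surface for every $p_g\ge0$. In the following situations the bounds are exact.

\begin{cor}\label{C:exact}
Let $\bk=\bC$ and suppose that $H^1(\cO_S)=0$.
\begin{enumerate}
\item Suppose that $\omega_S\cdot H<0$; for example, $S$ is $\bP^2$ or a del Pezzo surface. A stable $G$-bundle with $c_2=c$ exists if and only if $c\ge\tau(G)$. One with full holonomy exists if and only if $c\ge t(G)$.
\item Let $G$ be $\SL_r$, $\Sp_{2r}$ or $\Spin_{2r}$ \textup($r\geq4$ in the last case\textup), with standard representation $V$. A $G$-bundle with full holonomy, $H^2(V_P)=0$ and $c_2=c$ exists if and only if $c\ge\tau(G)(p_g+1)$.
\end{enumerate}
\end{cor}

\begin{rem}
By \cite{RS}, the bundles of Theorem~\ref{T:exist}(2) give regular instantons for the compact form of $G$, with holonomy the whole group, for every Hodge metric on $S$.
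\end{rem}

\section{Preliminaries}

\subsection{Notation} We fix $T\subset B\subset G$, a maximal torus and a Borel subgroup. We write $\Phi$ for the roots, $W$ for the Weyl group, $\Lambda$ for the coroot lattice and $\ft$ for the Lie algebra of $T$. The invariant form on $\Lambda$ is normalized so that the shortest coroots have square $2$. In simply laced types all roots count as long.

Let $\iota:\SL_2\to G$ be the homomorphism attached to the highest root. Put
\[x(a)=\iota\begin{pmatrix}1&a\\0&1\end{pmatrix}\]
and let $e_0\in\fg$ be the derivative of $x$ at $0$. The orbit $\bO=\Ad(G)e_0$ is the set of \emph{long root elements}. It is irreducible and stable under $\bk^\times$. If $F$ is an $\SL_2$-bundle, the $G$-bundle induced through $\iota$ has the same $c_2$ as $F$.

\subsection{Stability} Let $Q\subset G$ be a maximal parabolic subgroup. Choose a representation $V$ with a line whose scheme-theoretic stabilizer is $Q$, and let $Y_Q\subset V$ be the cone over $G/Q\subset\bP(V)$. A reduction of $P$ to $Q$ outside a finite set gives a line bundle $M$ and a nonzero section of $V_P\otimes M$ with values in $Y_Q$.

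\begin{defi}
The bundle $P$ is $H$-\emph{stable} if $M\cdot H>0$ for all such reductions, and $H$-\emph{semistable} if $M\cdot H\ge0$ for all of them.
\end{defi}

This is Ramanathan's notion. Stability is open in families, by Grothendieck's boundedness lemma applied to rank one subsheaves of $V_P$. In characteristic zero, $P$ is semistable if and only if $\ad P$ is~\cite{RR}.

\subsection{Long root elements}

\begin{thm}[{\cite[\S8 and Proposition 3.3]{CSUW}}]\label{T:CSUW}
The Lie algebra $\fg$ is generated by $t(G)$ long root elements.
\end{thm}

The result is stated there for extremal elements, which are the long root elements in our characteristics. Outside type $A$ the algebra $\fg$ is simple. For $\mathfrak{sl}_n$ one can take $E_{12},\dots,E_{n-1,n},E_{n1}$.

Put $\fh=\fg$ if $t(G)=\tau(G)$. In types $B_r$ ($r\ge4$), $F_4$ and $G_2$, let $\fh$ be the sum of $\ft$ and the long root spaces. It is the Lie algebra of a simply connected subgroup of type $D_r$, $D_4$ or $A_2$, respectively.

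\begin{lemma}\label{L:h}
\begin{enumerate}
\item The algebra $\fh$ is generated by $\tau(G)$ elements of $\bO$.
\item We have $[\fh,\fg]=\fg$.
\item No proper parabolic subalgebra contains $\fh$.
\item If $\bk=\bC$, there is $e\in\bO$ such that $\fh$ and $e$ generate $\fg$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Theorem~\ref{T:CSUW} applied to $\fh$.

The coroots of the long roots generate $\Lambda$, so $\ft\subset[\fh,\fh]$. For every root $\beta$ there is a long root $\alpha$ with $\langle\beta,\alpha^\vee\rangle\in\{1,2\}$, so $\fg_\beta\subset[\ft,\fg]$. This proves (2).

The points of $G/Q$ whose parabolic subalgebra contains $\fh$ form a closed $T$-stable set. If it is nonempty, it has a $T$-fixed point. We then get a nonzero cocharacter which is nonnegative on all long roots. This is impossible, because the long roots span and are stable under $-1$. This proves (3).

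Over $\bC$, only finitely many subalgebras contain $\ft$. The irreducible variety $\bO$ spans $\fg$, so it is not contained in the union of the proper ones. This proves (4).
\end{proof}

\subsection{Bundles over elliptic curves} We use the degree zero case of the following result.

\begin{thm}[{\cite[Theorem 3.2]{Fra1}, \cite[Theorem 2.9]{Fra2}}]\label{T:elliptic}
Over an elliptic curve, the map $\Bun_B^0\to\Bun_G^{\sst}$ is proper, surjective and generically Galois with group $W$.
\end{thm}

In particular, every semistable $G$-bundle specializes to one induced from a $T$-bundle of degree zero. Call such a $T$-bundle \emph{regular} if the line bundles attached to all the roots are nontrivial. Then the bundle associated with $\fg/\ft$ has no cohomology, so $\Bun_T^0\to\Bun_G$ is \'etale at that point. Over the regular locus $\Bun_B^0=\Bun_T^0$, and the Galois action is the natural action of $W$.

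\subsection{Jacobi forms} Here $\bk=\bC$. We write $\sigma$ for the variable in the upper half plane. A \emph{weak Jacobi form} of weight $w$ and index $s$ is a $W$-invariant holomorphic function $\varphi(\sigma,z)$, with $z\in\ft$, satisfying
\begin{align*}
\varphi(\sigma,z+\lambda\sigma+\mu)&=e^{-\pi is((\lambda,\lambda)\sigma+2(\lambda,z))}\varphi(\sigma,z)\qquad(\lambda,\mu\in\Lambda),\\
\varphi\Big(\frac{a\sigma+b}{c\sigma+d},\frac z{c\sigma+d}\Big)&=(c\sigma+d)^we^{\pi isc(z,z)/(c\sigma+d)}\varphi(\sigma,z)
\end{align*}
for all elements of $\SL_2(\bZ)$, and whose expansion has no negative powers of $q=e^{2\pi i\sigma}$.

\begin{thm}[{\cite[Theorem 3.6]{Wir}; see \cite[Proposition 2.1, \S3, \S4]{Wan}}]\label{T:Wir}
Let $G\ne E_8$ have rank $r$. The ring of weak Jacobi forms is freely generated over the ring of modular forms by $\varphi_0,\dots,\varphi_r$, of weights $-d_j$ and indices $s_j$. One generator has the pair $(d,s)$ listed in the Appendix, and $d/s=\tau(G)$.

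For each $\sigma$, the determinant with columns $(s_j\varphi_j,\partial_{z_1}\varphi_j,\dots,\partial_{z_r}\varphi_j)$ vanishes exactly on the hyperplanes $\alpha(z)\in\bZ+\bZ\sigma$, $\alpha\in\Phi$, and it does so to order one.
\end{thm}

In these references the forms are labelled by the system of coroots of $G$, so the letters $B$ and $C$ are exchanged.

\section{Proof of Theorem~\ref{T:exist}}

\subsection{The gluing statement} Let $x_1,\dots,x_c$ be distinct points of $S$. Choose a finite affine open cover $(U_i)$ of $S$ such that, for $i\le c$, the point $x_i$ lies only in $U_i$ and its ideal there is generated by two functions $u_i,v_i$. Put $Z=\{x_1,\dots,x_c\}$ and $U_i^\times=U_i\setminus Z$.

For $i\le c$ we have $U_i^\times=D(u_i)\cup D(v_i)$, and $1/u_iv_i$ defines a class in $H^1(U_i^\times,\cO)$. Let
\[\eta_i\in H^2(S,\cO_S)\]
be its Mayer--Vietoris boundary for the cover $S=U_i\cup(S\setminus x_i)$. By the residue description of Serre duality, $\eta_i$ is, up to sign, the functional $\omega\mapsto(\omega/du_i\wedge dv_i)(x_i)$ on $H^0(\omega_S)$.

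Let $\bK$ be an algebraic closure of $\bk((\delta))$.

\begin{prop}\label{P:glue}
Let $e_1,\dots,e_c\in\bO$ satisfy
\[\text{\textup{(A)}}\quad\sum_ie_i\otimes\eta_i=0,\qquad\qquad\text{\textup{(B)}}\quad\sum_i[\fg,e_i]\otimes\eta_i=\fg\otimes H^2(\cO_S).\]
Then there is a $G$-bundle $P$ on $S_\bK$ with $c_2(P)=c$ and the following property.

Let $V$ be a representation, $Y\subset V$ a closed $G$-stable cone, and $M$ a line bundle on $S_\bK$. Suppose that $V_P\otimes M$ has a nonzero section with values in $Y$. Then there are a line bundle $M_0$ on $S$, numerically equivalent to $M$, and a nonzero $s_0\in V\otimes H^0(S,M_0)$ with values in $Y$, such that
\[e_i\cdot s_0(x_i)=0\qquad(1\le i\le c).\]
If $M=\omega_{S_\bK}$, one can take $M_0=\omega_S$.
\end{prop}

The proof occupies the next three subsections.

\subsection{The formal bundle} Write $e_i=\Ad(g_i)e_0$. For $i\le c$ and a lift $\tilde g_i\in G(\bk[[\eps]])$ of $g_i$, let $F_i$ be the $G$-bundle on $U_i^\times\times\Spec\bk[[\eps]]$ with transition function
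\begin{equation}\label{E:trans}
\gamma_i=\tilde g_i\;x\Big(\frac{\eps}{u_iv_i}\Big)\;\tilde g_i^{-1}\equiv1+\frac{\eps e_i}{u_iv_i}\pmod{\eps^2}
\end{equation}
from $D(u_i)$ to $D(v_i)$. For $i>c$, let $F_i$ be the trivial bundle. Modulo $\eps$ every $F_i$ is trivialized. Note that $\gamma_i$ modulo $\eps^{n+1}$ depends only on $\tilde g_i$ modulo $\eps^n$.

\begin{lemma}\label{L:formal}
The lifts $\tilde g_i$ can be chosen so that the $F_i$ glue modulo every power of $\eps$, compatibly, and by the identity modulo $\eps$.
\end{lemma}

\begin{proof}
Let $n\ge1$. Suppose that we have gluing isomorphisms modulo $\eps^n$ and, if $n\ge2$, elements $\tilde g_i$ modulo $\eps^{n-1}$. Lift the $\tilde g_i$ modulo $\eps^n$, taking $g_i$ when $n=1$.

For $i\ne j$ the intersection $U_{ij}$ is affine and misses $Z$. Since $G$ is smooth, the gluing isomorphisms lift modulo $\eps^{n+1}$. Their failure to satisfy the cocycle condition is a \v Cech $2$-cocycle with values in $\fg\otimes\cO_S$ for the affine cover $(U_i)$ of $S$. Let $o\in\fg\otimes H^2(\cO_S)$ be its class. If $o=0$, we can correct the lifts by a $1$-cochain and pass to $n+1$.

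We claim that multiplying $\gamma_i$ by $1+\eps^ny/u_iv_i$, with $y\in\fg$, changes $o$ by $\pm y\otimes\eta_i$, with a sign independent of $i$. On the affine set $U_{ij}$ write $1/u_iv_i=f_j-f_j'$, with $f_j$ regular where $v_i\ne0$ and $f_j'$ regular where $u_i\ne0$. The pair $(1+\eps^nyf_j,\,1+\eps^nyf_j')$ identifies the old and the new $F_i$ over $U_{ij}$. The $2$-cocycle therefore changes, up to sign, by $y\otimes(f_j-f_k)$ on $U_{ijk}$. The cocycle $(f_j-f_k)$ represents $\eta_i$ up to sign, which proves the claim.

For $n=1$, comparison with the trivial bundle gives $o=\pm\sum e_i\otimes\eta_i$. This is zero by (A).

For $n\ge2$, we may multiply $\tilde g_i$ on the left by $1+\eps^{n-1}z_i$, with $z_i\in\fg$, without affecting the earlier steps. By \eqref{E:trans} this multiplies $\gamma_i$ by $1+\eps^n[z_i,e_i]/u_iv_i$ modulo $\eps^{n+1}$. So $o$ changes by $\pm\sum[z_i,e_i]\otimes\eta_i$, and by (B) we can make it zero.
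\end{proof}

\subsection{Algebraization} Put $R=\bk[[\delta]]$ and $\eps=\delta^2$. Let $X$ be the blow-up of $S_R$ at the closed points $(x_i,0)$. Its special fibre is the reduced union of the blow-up $\widetilde S$ of $S$ along $Z$ and of $c$ planes $E_i$.

Fix $i\le c$ and drop the index from $u_i,v_i$. The preimage $X_i$ of $U_i\times\Spec R$ has three standard charts $X_u,X_v,X_\delta$. The function $\delta^2/uv$ is regular on $X_u\cap X_v$. So the upper unipotent matrix with this entry defines an $\SL_2$-bundle on $X_u\cup X_v$.

On $X_\delta$ put $a=u/\delta$ and $b=v/\delta$. Then $X_\delta\cap X_u=\{a\ne0\}$ and $X_\delta\cap X_v=\{b\ne0\}$. The identity
\[\begin{pmatrix}1&1/ab\\0&1\end{pmatrix}\begin{pmatrix}0&-1/a\\a&b\end{pmatrix}=\begin{pmatrix}1/b&0\\a&b\end{pmatrix}\]
trivializes the bundle on $X_\delta\cap(X_u\cup X_v)$. It therefore extends to $X_i$.

The vector $(1,0)$ on $X_u$ and $X_v$ defines a section, equal to $(b,-a)$ on $X_\delta$. On $E_i$ this section has a single simple zero, so the restriction to $E_i$ has $c_2=1$. Applying $\tilde g_i\,\iota(\cdot)\,\tilde g_i^{-1}$ gives an extension of $F_i$ to a $G$-bundle on $X_i$, with $c_2=1$ on $E_i$.

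By Lemma~\ref{L:formal}, these bundles and the trivial ones for $i>c$ glue to a compatible system of $G$-bundles on the schemes $X\otimes R/\delta^n$. As $X$ is projective over $R$, Grothendieck's existence theorem applied to all associated bundles gives a $G$-bundle $\cP$ on $X$.

The bundle $\cP$ is trivial on $\widetilde S$. Indeed, $\widetilde S\cap X_i\subset X_u\cup X_v$, and $\delta^2/uv$ vanishes on $\widetilde S$. Hence the geometric generic fibre $P$ of $\cP$ has $c_2(P)=c$.

\subsection{Sections} Let $V,Y,M$ be as in Proposition~\ref{P:glue}, and let $s$ be the given section. The data $M$ and $s$ are defined over a finite extension of $\bk((\delta))$. Let $R'$ be its valuation ring and $\varpi$ a uniformizer. Extend $M$ to a line bundle on the regular scheme $S_{R'}$, using $\omega_S$ in the canonical case, and let $M_0$ be its special fibre.

After multiplication by a power of $\varpi$, the section $s$ extends over $(S\setminus Z)_{R'}$ with nonzero reduction $s_0$. This reduction has values in $Y$, and it extends across $Z$ to an element of $V\otimes H^0(S,M_0)$.

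Now work near $x_i$ and modulo $\eps\varpi$, and trivialize $M$ there. The section $s$ is a pair of $V$-valued functions $s_u$ on $D(u)$ and $s_v$ on $D(v)$, with
\[s_v=(1+\eps e_i/uv)\,s_u.\]
Modulo $\eps$ they agree, so they define a function that extends across $x_i$. Lift it to a function $\tilde s$ that is regular at $x_i$. Write $s_u=\tilde s+\eps y_u$ and $s_v=\tilde s+\eps y_v$. Then
\[\frac{e_i\cdot s_0}{uv}=y_v-y_u\in V\otimes\big(\cO[1/u]+\cO[1/v]\big).\]
Since $u,v$ is a regular sequence, $e_i\cdot s_0$ lies in $V\otimes(u,v)$. Thus $e_i\cdot s_0(x_i)=0$, and Proposition~\ref{P:glue} is proved. \qed

\begin{cor}\label{C:glue}
Let $P$ be as in Proposition~\ref{P:glue}, and let $\mathfrak e$ be the Lie algebra generated by the $e_i$.
\begin{enumerate}
\item The bundle $P$ is unobstructed.
\item If $\mathfrak e\supset\fh$, then $P$ is stable for every polarization.
\item If $\bk=\bC$ and $\mathfrak e=\fg$, then $P$ has full holonomy for every polarization.
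\end{enumerate}
\end{cor}

\begin{proof}
(1) By Serre duality, $H^2(\ad P)\ne0$ would give a nonzero section of $\fg^*_P\otimes\omega$. We would get a nonzero $s_0\in\fg^*\otimes H^0(\omega_S)$ such that $s_0(x_i)$ annihilates $[\fg,e_i]$ for all $i$. This contradicts (B).

For (2) and (3), suppose in Proposition~\ref{P:glue} that $M\cdot H\le0$ for some ample $H$. Then $M_0$ has a nonzero section and nonpositive degree, so it is trivial. Thus $s_0$ is a nonzero constant vector of $Y$, and it is killed by $\mathfrak e$.

(2) Take $Y=Y_Q$. A reduction violating stability would put $\mathfrak e$ in a proper parabolic subalgebra. This contradicts Lemma~\ref{L:h}(3).

(3) Let $V$ be irreducible, and let $F\subset V_P$ be a saturated subsheaf of rank $0<j<\dim V$ with $c_1(F)\cdot H\ge0$. Take $M=(\det F)^{-1}$, and let $Y\subset\bigwedge^jV$ be the cone of decomposable tensors. We get a $\fg$-stable subspace of $V$ of dimension $j$, a contradiction.
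\end{proof}

\subsection{Clusters}

\begin{lemma}\label{L:cluster}
Let $f_1,\dots,f_m\in\bO$ generate a subalgebra containing $\fh$, and let $c\ge m(p_g+1)$. There are distinct points $x_1,\dots,x_c$, a partition of the indices into sets $I_1,\dots,I_m$, and elements $e_i\in\bk^\times f_j$ for $i\in I_j$, such that \textup{(A)} and \textup{(B)} hold. Moreover, for each $j$ the classes $(\eta_i)_{i\in I_j}$ span $H^2(\cO_S)$.
\end{lemma}

\begin{proof}
Choose a partition with $|I_j|\ge p_g+1$ for all $j$, and choose the points in general position. Then any $p_g$ of the $\eta_i$ form a basis of $H^2(\cO_S)$.

Within $I_j$, each $\eta_i$ is thus a combination of the others. So the space of linear relations among them lies in no coordinate hyperplane. As $\bk$ is infinite, there is a relation $\sum_{i\in I_j}a_i\eta_i=0$ with all $a_i\ne0$. Put $e_i=a_if_j$. Then (A) holds.

The left side of (B) equals $\big(\sum_j[\fg,f_j]\big)\otimes H^2(\cO_S)$. The Jacobi identity gives $[\fg,[y,y']]\subset[\fg,y]+[\fg,y']$. Hence $\sum_j[\fg,f_j]$ contains $[\fg,\fh]$, which is $\fg$ by Lemma~\ref{L:h}(2).
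\end{proof}

\subsection{Proof of Theorem~\ref{T:exist}} We first construct $P$ over $\bK$.

For (1), apply Lemma~\ref{L:cluster} to $\tau(G)$ generators of $\fh$, and use Corollary~\ref{C:glue}(1) and (2).

For (3), apply the lemma to $t(G)$ generators of $\fg$. The resulting bundle is unobstructed and has full holonomy. Suppose that $H^2(V_P)\ne0$. Then there is a nonzero $s_0\in V^*\otimes H^0(\omega_S)$ such that $f_j\cdot s_0$ vanishes at $x_i$ for all $i\in I_j$. These $\eta_i$ span $H^2(\cO_S)$, so $f_j\cdot s_0=0$ for every $j$. Hence $V^*$ has a nonzero invariant vector, and the irreducible representation $V$ is trivial.

This also proves (2) when $t(G)=\tau(G)$. Now suppose that $c>\tau(G)(p_g+1)$. Apply Lemma~\ref{L:cluster} to generators of $\fh$, with $c-1$ points. Add a further point $x_c$, and an element $e_c$ as in Lemma~\ref{L:h}(4). Consider
\[\Psi:\bO^{c-1}\to\fg\otimes H^2(\cO_S),\qquad(e_i)\mapsto\sum_{i<c}e_i\otimes\eta_i.\]
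Let $\Omega$ be the open set of tuples which satisfy (B) and which, together with $e_c$, generate $\fg$. Condition (B) says that $\Psi$ is smooth on $\Omega$, so $\Psi(\Omega)$ is open. It is stable under scaling, and it contains $0$ by Lemma~\ref{L:cluster}. Hence it is the whole space.

Choose a tuple in $\Omega$ with image $-e_c\otimes\eta_c$. The $c$ elements then satisfy (A) and (B) and generate $\fg$, so Corollary~\ref{C:glue}(3) applies.

It remains to return from $\bK$ to $\bk$. For (1), spread $P$ out over a $\bk$-variety. Being $H$-stable and being unobstructed are open conditions, so a general closed point gives the required bundle.

If $\bk=\bC$, choose a finitely generated field of definition of $S$, and an isomorphism $\bK\simeq\bC$ over it. This identifies $S_\bK$ with $S$. It carries $P$ to a bundle with all the stated properties at once. \qed

\section{Proof of Theorem~\ref{T:optimal}}

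In this section $\bk=\bC$, and $\pi:S\to\bP^1$ is as in the theorem. Put $n=p_g+1=\chi(\cO_S)$. The Hodge bundle $\cL=(R^1\pi_*\cO_S)^{-1}$ has degree $n$. Let $\varphi$ be the generator of weight $-d$ and index $s$ in Theorem~\ref{T:Wir}, so that $d/s=\tau(G)$.

\subsection{Orders of vanishing}

\begin{lemma}\label{L:mult}
For every $\sigma$, the function $\varphi(\sigma,\cdot)$ has multiplicity at most $h$ at every point of $\ft$.
\end{lemma}

\begin{proof}
Let $z=z'+\sigma z''$, with $z',z''\in\Lambda\otimes\mathbb R$, be a zero of $\varphi(\sigma,\cdot)$. Let $\Phi_z$ be the set of roots with $\alpha(z)\in\bZ+\bZ\sigma$, and let $W_z$ be its Weyl group. Put
\[\tilde\varphi_j(y)=e^{2\pi is_j(z'',y)}\varphi_j(\sigma,z+y).\]
For $\alpha\in\Phi_z$ we have $z+s_\alpha y=s_\alpha(z+y)+\alpha(z)\alpha^\vee$. The $W$-invariance of $\varphi_j$ and the first transformation law then give $\tilde\varphi_j(s_\alpha y)=\tilde\varphi_j(y)$.

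Let $p_1,\dots,p_r$ be basic homogeneous invariants of $W_z$ on $\ft$, linear ones included. Near the origin we can write
\[e^{s_j\zeta}\tilde\varphi_j(y)=f_j(\zeta,p_1(y),\dots,p_r(y))\]
with $f_j$ holomorphic. By Theorem~\ref{T:Wir}, the Jacobian of the left sides with respect to $(\zeta,y)$ vanishes to order one on the mirrors of $W_z$, and nowhere else near the origin. The same is true of the Jacobian of $(\zeta,p_1,\dots,p_r)$. So the Jacobian of $(f_0,\dots,f_r)$ is invertible at the origin, and each $f_j$ has nonzero differential there.

For the index $j$ with $\varphi_j=\varphi$, we have $\partial_\zeta f_j(0)=s_jf_j(0)=0$. Therefore some $p_i$ occurs linearly in $f_j$. Since the $p_i$ are algebraically independent, $\tilde\varphi_j$ has a nonzero term of degree $\deg p_i$.

Finally, $\deg p_i$ is either $1$ or at most the Coxeter number $h'$ of a component of $\Phi_z$. The highest root of that component is a sum of $h'-1$ positive roots of $\Phi$, so $h'\le h$.
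\end{proof}

\subsection{The determinant line bundle} Let $\fB\to\bP^1$ be the stack of $G$-bundles on the fibres of $\pi$. It is smooth over $\bP^1$, and its fibres are irreducible because $G$ is simply connected. For a nodal fibre, note that its stack of bundles is a $G$-torsor over $\Bun_G(\bP^1)$.

Let $\cD$ be the line bundle on $\fB$ whose fibre at $F$ is
\[\det\RG(\ad F)^{-1}\otimes\det\RG(\fg\otimes\cO).\]
Put
\[\cN=\cD^{s}\otimes\cL^{-2h^\vee d}.\]
A $G$-bundle $P$ on $S$ is a section $[P]:\bP^1\to\fB$. By Riemann--Roch, the degree of $[P]^*\cD$ is $\chi(\fg\otimes\cO_S)-\chi(\ad P)=2h^\vee c_2(P)$. Hence
\begin{equation}\label{E:deg}
\deg[P]^*\cN=2h^\vee\big(s\,c_2(P)-dn\big).
\end{equation}

Let $A=\Pic^0_{S/\bP^1}\otimes\Lambda$. Its universal $T$-bundle, normalized along the section of $\pi$, gives a map $\jmath:A\to\fB$.

\begin{lemma}\label{L:section}
There is a section $a\in H^0(\fB,\cN)$ such that, on each smooth fibre of $A$, the divisor of $\jmath^*a$ is $2h^\vee$ times the divisor of $\varphi$.
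\end{lemma}

\begin{proof}
We first construct the section on $A$. The root decomposition gives
\[\jmath^*\cD=\det\RG(\fg/\ft)^{-1}\otimes\cL^{|\Phi|},\]
where $\fg/\ft$ stands for the associated bundle. This bundle has Euler characteristic zero. So the first factor has a canonical $W$-invariant section $\theta$, whose divisor is $\Theta=\sum_{\alpha\in\Phi}\alpha^*(0)$.

Let $\phi_{-2,1}$ be the classical weak Jacobi form of weight $-2$ and index $1$. It has a double zero at the origin, and its $q^0$-term is nonzero. Put $D=\prod_{\alpha>0}\phi_{-2,1}(\sigma,\alpha(z))$. Since $\sum_{\alpha>0}\alpha(z)^2=h^\vee(z,z)$, the form $D$ has weight $-|\Phi|$ and index $2h^\vee$. Its divisor is $\Theta$.

The quotient $\psi=\varphi^{2h^\vee}/D^s$ has index zero and weight $w=s|\Phi|-2h^\vee d$. Through the classifying map $\bP^1\to\overline{\mathcal M}_{1,1}$, it is a $W$-invariant rational section of $\cL^w$ on $A$. Its polar divisor is at most $s\Theta$. Indeed, there is no pole along the nodal fibres, because $\varphi$ is holomorphic at $q=0$ and the $q^0$-term of $D$ is nonzero. Thus $b=\psi\,\theta^s$ is a regular $W$-invariant section of $\jmath^*\cN$, with the required divisor on smooth fibres.

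Next we descend $b$ over the generic point of $\bP^1$. For a $B$-bundle, the filtration of the adjoint bundle identifies the fibre of $\cD$ with its fibre at the associated $T$-bundle. The group $T$ acts trivially on this line, since each weight space has Euler characteristic zero. So $b$ pulls back to a regular section of $\cN$ on $\Bun_B^0$. By Theorem~\ref{T:elliptic} and $W$-invariance, it is the pullback of a rational section $a$ of $\cN$ on $\fB$.

We check that $a$ has no poles. It has none on the semistable locus of the generic fibre, because $\Bun_B^0$ surjects onto that locus.

The unstable locus of the generic fibre has codimension at least two. Indeed, $\Bun_G$ has dimension zero, and the unstable locus is covered by components of the stacks $\Bun_Q$, with $Q$ maximal. These components have dimension $-m\,i(Q)$, where $m\ge1$ and $i(Q)\ge2$ is the Fano index of $G/Q$.

Finally, each fibre of $\fB\to\bP^1$ is irreducible and contains regular $T$-bundles. At these the map $\jmath$ is smooth, and $\jmath^*a=b$ is regular. So $a$ has no vertical pole either. Since $\fB$ is smooth, $a$ is regular.
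\end{proof}

\subsection{The leading term}

\begin{prop}\label{P:leading}
Let $P$ be an unobstructed $G$-bundle on $S$ whose restriction to the generic fibre of $\pi$ is semistable. Then $s\,c_2(P)\ge dn-h$.
\end{prop}

\begin{proof}
Let $m$ be the order of vanishing of $a$ along the section $[P]$, at its generic point. Orders are measured on smooth charts of $\fB$.

Choose a smooth fibre on which $P$ is semistable. There $P$ specializes to a bundle $\jmath(z)$, by Theorem~\ref{T:elliptic}. The order of vanishing does not decrease under specialization or pullback. So Lemmas~\ref{L:mult} and~\ref{L:section} give
\begin{equation}\label{E:m}
m\le2h^\vee h.
\end{equation}

Put $\cT=R^1\pi_*\ad P$. Its generic fibre is the tangent space to the versal deformation of $P$ on the generic fibre of $\pi$. The leading term of $a$ is a nonzero homogeneous polynomial $\ell$ of degree $m$ on this space, with values in the generic fibre of $[P]^*\cN$.

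We claim that $\ell$ takes regular sections of $\cT$ to regular sections of $[P]^*\cN$. Let $U\subset\bP^1$ be an affine open set and $\xi\in H^0(U,\cT)$. Then $\xi$ is a first order deformation of $P$ over $\pi^{-1}U$. Coherent sheaves on $\pi^{-1}U$ have no $H^2$, so $\xi$ extends to a deformation over $\bC[y]/y^{m+1}$. The pullback of $a$ by this deformation is regular, and it equals $y^m\ell(\xi)$ at the generic point. This proves the claim. For $m=0$, it just says that $[P]^*a$ is regular.

The Leray spectral sequence gives $H^1(\bP^1,\cT)=H^2(S,\ad P)=0$. So every line bundle summand of $\cT$ has degree at least $-1$, and $\cT(1)$ is globally generated. Its global sections are Zariski dense in its generic fibre, so one of them satisfies $\ell(\xi)\ne0$.

By homogeneity, $\ell(\xi)$ is a nonzero global section of $[P]^*\cN\otimes\cO(m)$. Therefore $\deg[P]^*\cN\ge-m$. Together with \eqref{E:deg} and \eqref{E:m}, this gives the result.
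\end{proof}

\subsection{Proof of Theorem~\ref{T:optimal}} Only bundles with $c_2(P)\le\tau(G)n$ need to be considered. Choose $H$ sufficiently close to the fibre class. Then every $H$-semistable vector bundle of rank $\dim G$, with $c_1=0$ and $c_2\le2h^\vee\tau(G)n$, is semistable on the generic fibre. These are the suitable polarizations of \cite[\S5.3]{HL}.

If $P$ is $H$-semistable, this applies to $\ad P$. So $P$ is semistable on the generic fibre. Proposition~\ref{P:leading} now gives
\[c_2(P)\ge\frac ds\,n-\frac hs\ge\tau(G)(p_g+1)-h.\eqno\qed\]

\section{Proof of Corollary~\ref{C:exact}}

\begin{lemma}\label{L:h0}
Let $\bk=\bC$ and let $P$ be stable. Then $H^0(\ad P)=0$, and $h^0(V_P)\le\dim V/\!/G$ for every representation $V$.
\end{lemma}

\begin{proof}
By \cite{RS}, the bundle $P$ has a Hermite--Einstein connection. Let $\Gamma$ be the closure of its holonomy group. It is compact, and $H^0(V_P)=V^\Gamma$ by the Bochner principle.

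The group $\Gamma$ lies in no proper parabolic subgroup, since otherwise we would get a parallel reduction of degree zero. So the centralizer of $\Gamma$, which is reductive, contains no nontrivial torus. Hence $\fg^\Gamma=0$.

By Kempf's theorem~\cite{Kem}, the stabilizer of a nonzero vector of the null cone lies in a proper parabolic subgroup. Thus $V^\Gamma$ meets the null cone only in $0$. The map $V^\Gamma\to V/\!/G$ is therefore finite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:exact}]
Existence follows from Theorem~\ref{T:exist}; in (1) we have $p_g=0$, since $\omega_S\cdot H<0$.

For the converses, let $V$ be the representation listed in the Appendix, and let $\ind V$ be its Dynkin index. Riemann--Roch gives
\[\chi(V_P)=(p_g+1)\dim V-c\ind V.\]

In (1), the bundle $V_P$ is semistable of degree zero and $\omega_S\cdot H<0$. So $H^2(V_P)=0$, and $c\ind V\ge\dim V-h^0(V_P)$. By Lemma~\ref{L:h0}, the number $h^0(V_P)$ is at most the integer $\nu$ of the table. It is zero if $P$ has full holonomy. The table shows that
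\[\Big\lceil\frac{\dim V-\nu}{\ind V}\Big\rceil=\tau(G),\qquad\Big\lceil\frac{\dim V}{\ind V}\Big\rceil=t(G),\]
which proves (1).

In (2), we have $H^0(V_P)=H^2(V_P)=0$, so $\chi(V_P)\le0$. For these three families $\dim V/\ind V=\tau(G)$, which proves (2).
\end{proof}

\appendix
\section{}

The table collects the numerical data used above. The pair $(d,s)$ is that of a generator in Theorem~\ref{T:Wir}. For $B_3$, the representation $V$ is the spin representation; in the other types it is a smallest nontrivial one. We put $\nu=\dim V/\!/G$, except for $E_8$, where $V=\fg$ and $\nu=0$.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$G$&$\tau(G)$&$t(G)$&$(d,s)$&$\dim V$&$\ind V$&$\nu$\\\hline\hline
$A_r$&$r+1$&$r+1$&$(r+1,1)$&$r+1$&$1$&$0$\\\hline
$B_3$&$4$&$4$&$(4,1)$&$8$&$2$&$1$\\\hline
$B_r$, $r\ge4$&$r$&$r+1$&$(2r,2)$&$2r+1$&$2$&$1$\\\hline
$C_r$, $r\ge2$&$2r$&$2r$&$(2r,1)$&$2r$&$1$&$0$\\\hline
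$D_r$, $r\ge4$&$r$&$r$&$(r,1)$&$2r$&$2$&$1$\\\hline
$G_2$&$3$&$4$&$(6,2)$&$7$&$2$&$1$\\\hline
$F_4$&$4$&$5$&$(8,2)$&$26$&$6$&$2$\\\hline
$E_6$&$5$&$5$&$(5,1)$&$27$&$6$&$1$\\\hline
$E_7$&$5$&$5$&$(10,2)$&$56$&$12$&$1$\\\hline
$E_8$&$5$&$5$&--&$248$&$60$&$0$\\\hline
\end{tabular}
\end{center}

\end{document}
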